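\documentclass[10pt]{amsart}
\usepackage{amssymb, enumerate, url}

\numberwithin{equation}{section}
\numberwithin{subsection}{section}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem*{defns}{Definition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cA{\mathcal{A}} \newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}} \newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}} \newcommand\cJ{\mathcal{J}}
\newcommand\cQ{\mathcal{Q}} \newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}} \newcommand\oh{\mathcal{O}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title{Short proofs of the main properties of good moduli spaces}
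\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alper's theorem on the main properties of good
moduli spaces. Universality for maps to algebraic spaces is deduced from
Nakayama's lemma and the Jacobian criterion, and finite generation from
Krull's intersection theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Mumford's quotients by linearly reductive groups (\cite{git}) owe their good
behavior to the exactness of the functor of invariants. In \cite{good}, Alper
made this exactness an axiom for a morphism from an Artin stack to an
algebraic space, and recovered from it the basic theorems of geometric
invariant theory. Most of these follow formally. He singles out two that do
not: the quotient is universal for maps to algebraic spaces, and it is of
finite type over the base.

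Alper proves universality for locally noetherian stacks in
\cite[Theorem 6.6]{good}. He uses a version of Luna's fundamental lemma
(\cite{luna}), established on formal neighborhoods of residual gerbes,
together with Zariski's main theorem for stacks and the coherence of
push-forwards. The shortest proof known to us is due to Alper, Hall and Rydh
(\cite[Theorem 3.12]{ahr}). It needs no noetherian hypothesis and also covers
adequate moduli spaces. It passes to a strict henselization of the quotient,
extends a section of an \'etale morphism using the theory of henselian pairs
of stacks, and spreads this section out.

Finite generation over an excellent base is deduced in
\cite[Theorem 4.16(xi)]{good} from an extension of a theorem of Fogarty
(\cite{fogarty}). Excellence is removed in \cite[Theorem 6.3.3]{adequate}. One
can also appeal to Hashimoto's theorem that a pure subalgebra of a finitely
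generated algebra over a noetherian ring is finitely generated (\cite{pure}).
Hashimoto's proof reduces to a complete local base by a criterion of Onoda,
applies Raynaud--Gruson flattening, and concludes with two descent theorems
from \cite{hashimoto}, one of which uses excellence.

\subsection{Good moduli spaces and their properties}

\begin{defns}[{\cite[Definition 4.1]{good}}]
Let $\cX$ be an Artin stack and $Y$ an algebraic space. A \emph{good moduli
space} is a quasi-compact morphism $\phi\colon \cX \to Y$ such that $\phi_*$
is exact on quasi-coherent sheaves and $\oh_Y \to \phi_*\oh_{\cX}$ is
bijective.
\end{defns}

We prove all of the ``Main Properties'' of \cite[Section 1.2]{good}, starting
from this definition.

\begin{mainthm}
Let $\phi\colon \cX \to Y$ be a good moduli space over a scheme $S$.
\begin{enumerate}[\upshape (1)]
\item The morphism $\phi$ is surjective and universally closed. Hence $|Y|$
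is a topological quotient of $|\cX|$.
\item For $k$ algebraically closed and $x_1, x_2 \in \cX(k)$, we have
$\phi(x_1) = \phi(x_2)$ in $Y(k)$ exactly when the closures of $x_1$ and
$x_2$ in $\cX \times_{\ZZ} k$ meet.
\item The base change of $\phi$ along any morphism of algebraic spaces
$Y' \to Y$ is a good moduli space.
\item For every algebraic space $Z$, the map $\Hom(Y,Z) \to \Hom(\cX,Z)$ is
bijective.
\item If $S$ is locally noetherian and $\cX \to S$ is of finite type, then so
is $Y \to S$.
\item Suppose $\cX$ is locally noetherian. A vector bundle $\cF$ on $\cX$
descends to a vector bundle on $Y$ exactly when the stabilizer $G_x$ acts
trivially on $x^*\cF$ for each geometric point $x$ whose image in $|\cX|$ is
closed.
\end{enumerate}
\end{mainthm}

In \cite{good}, part (4) assumes that $\cX$ is locally noetherian and part (5)
that $S$ is excellent. The stronger forms above are known, as we have just
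recalled, and our arguments give them at no extra cost.

\subsection{Outline of the proof}

Parts (1)--(3) are proved in Section \ref{basic_section} and part (6) in
Section \ref{bundle_section}.

Part (5) is treated in Section \ref{finite_section}, where we give a new proof
of Hashimoto's theorem. Noetherian induction produces an element $f$ of the
pure subalgebra $A$ such that $A/fA$ and $A_f$ are finitely generated. We
approximate $A$ by a finitely generated subring $A_0$ and extend scalars to
the $f$-adic completion of $A_0$. By purity the resulting ring is still
noetherian, and Krull's intersection theorem shows that a single element
generates it over the completion.

Part (4) rests on two observations, in which $Y$ is affine. First, an affine
\'etale morphism to $\cX$ whose algebra is generated by global sections comes
from $Y$, because exactness lets us choose its equations with coefficients in
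$\Gamma(Y,\oh_Y)$ (Section \ref{etale_section}). Second, every quasi-coherent
sheaf pulled back to $\cX$ from an algebraic space is globally generated
(Section \ref{unique_section}). Applied to an \'etale chart of $Z$, they
produce an \'etale cover of $Y$ on which a given map $\cX \to Z$ factors.

\subsection{Summary}

What is new here, as far as we know, is the proof of (4) and of (5). The
proof of (4) uses no henselization, completion or spreading out, no residual
gerbes and no Zariski's main theorem for stacks. Its outside inputs are three
standard facts about an algebraic space, stated in Section
\ref{notation_section}. The proof of (5) uses no flattening, excellence,
normalization or dimension theory, and its algebraic inputs are all in
\cite{am}. Both proofs use exactness, so they do not apply to adequate moduli
spaces.

The proofs of (1)--(3) and (6) are essentially those of \cite{good}, included
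so that the paper is self-contained. Several ideas in the other proofs also
have precedents. Lifting generators from a closed point and applying
Nakayama's lemma is the method of \cite[Theorem 10.3]{good}, where it is
attributed to Kresch, and of \cite[Section 1]{rydh}. The purity of $\phi$ is
recorded in \cite[Section 1]{rydh}. Proposition \ref{etale_prop} is an
elementary case of Luna's fundamental lemma, for which see
\cite[Theorem 3.14]{ahr} and \cite{rydh}. The link between global generation
and quasi-affineness is studied in \cite{gross}. Dutta, Gupta and Onoda
(\cite{dgo}) deduce the finite generation of $A$ from that of $A/fA$ and $A_f$
under other hypotheses, including excellence, and start from the same subring
$A_0$. The use of noetherianity after base change as a finiteness condition is
familiar from \cite{asz}.

\section{Notation} \label{notation_section}

We keep the conventions of \cite[Section 2]{good}. Thus schemes and algebraic
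spaces are quasi-separated, and Artin stacks have quasi-compact and separated
diagonal. Push-forward along a quasi-compact morphism then preserves
quasi-coherence and commutes with direct sums and flat base change. All
sheaves of modules are quasi-coherent. We say that $\phi$ is \emph{good} if it
is a good moduli space. For $Y = \Spec A$, this means that $\cX$ is
quasi-compact, $\Gamma(\cX,-)$ is exact and $A = \Gamma(\cX,\oh_{\cX})$.

We use the following facts about an algebraic space $Z$.
\begin{enumerate}[\upshape (F1)]
\item Every morphism from an affine scheme to $Z$ is quasi-affine. (The
diagonal of $Z$ is separated and quasi-finite, so it is quasi-affine by
Zariski's main theorem for schemes, \cite[IV.18.12.12]{ega}.)
\item If $Z$ is non-empty, it contains a non-empty affine open subscheme
(\cite[Tag 06NH]{stacks}).
\item If $Z$ is quasi-compact, every quasi-coherent sheaf on $Z$ is the
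filtered union of its quasi-coherent subsheaves of finite type
(\cite[Proposition 5.7.8]{rg}, \cite[Tag 0829]{stacks}).
\end{enumerate}
By Zorn's lemma, every non-empty quasi-compact space contains a minimal
non-empty closed subset.

\section{Base change and closed substacks} \label{basic_section}

\begin{lem} \label{unit_lem}
If $\phi\colon \cX \to \Spec A$ is good, then $M \to \Gamma(\cX,\phi^*M)$ is
bijective for every $A$-module $M$.
\end{lem}

\begin{proof}
Both sides are right exact in $M$ and commute with direct sums, and they agree
for $M = A$. Take a free presentation of $M$.
\end{proof}

\begin{proof}[Proof of (3)]
Write $g\colon Y' \to Y$ for the morphism, and $\phi'\colon \cX' \to Y'$ and
$g'\colon \cX' \to \cX$ for the projections. If $g$ is affine, then
$g_*\phi'_* = \phi_*g'_*$ is exact and $g_*$ reflects exactness, so $\phi'_*$
is exact. If $g$ is a quasi-compact open immersion, then a surjection
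$\cF \to \cG$ on $\cX'$ is the restriction of the surjection from $g'_*\cF$
onto its image in $g'_*\cG$. Since $\phi_*$ commutes with restriction to $Y'$,
the functor $\phi'_*$ is again exact. So $\phi'_*$ is exact whenever $g$ is
quasi-affine.

By (F1) and flat base change, $\phi'$ is therefore good when $Y'$ is an affine
scheme \'etale over $Y$. It is also good when $Y = \Spec A$ and
$Y' = \Spec A'$, because $\Gamma(\cX',\oh_{\cX'}) = \Gamma(\cX,\phi^*A') = A'$
by Lemma \ref{unit_lem}. In general, $Y'$ has an \'etale cover by affine
schemes whose maps to $Y$ factor through affine schemes \'etale over $Y$, and
goodness can be checked on such a cover by flat base change.
\end{proof}

\begin{lem} \label{closed_lem}
Let $\phi\colon \cX \to \Spec A$ be good. Let $\cX_1, \cX_2$ be closed
substacks with ideals $\cI_1, \cI_2$, and set $J_i = \Gamma(\cX,\cI_i)$.
\begin{enumerate}[\upshape (i)]
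\item $\cX_i \to \Spec A/J_i$ is good and surjective.
\item $\Gamma(\cX,\cI_1+\cI_2) = J_1+J_2$. In particular, disjoint closed
substacks have disjoint images.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Gamma(\cX_i,-)$ is exact since $\cX_i \to \cX$ is affine, and
$\Gamma(\cX_i,\oh_{\cX_i}) = A/J_i$ by exactness. So $\cX_i \to \Spec A/J_i$
is good. By (3), its fiber over a field $k$ has ring of functions $k \neq 0$
and so is non-empty. For (ii), apply $\Gamma(\cX,-)$ to the surjection
$\cI_1 \oplus \cI_2 \to \cI_1+\cI_2$.
\end{proof}

\begin{proof}[Proof of (1)]
By (3) it suffices to show that $\phi$ is surjective and closed when $Y$ is
affine. This is Lemma \ref{closed_lem}(i).
\end{proof}

\begin{proof}[Proof of (2)]
By (3) we may replace $\phi$ by $\cX \times_{\ZZ} k \to Y \times_{\ZZ} k$, so
that $y_i = \phi(x_i)$ is a rational point of an algebraic space $Y$ over $k$.
If $U \to Y$ is \'etale with $U$ affine, then $U \times_{Y,y_i} \Spec k$ is a
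finite disjoint union of copies of $\Spec k$. Thus the points of $U$ over
$y_i$ are rational and finite in number. It follows that the image of $y_i$ in
$|Y|$ is closed and determines $y_i$. If the closures of $x_1$ and $x_2$ meet,
continuity now gives $y_1 = y_2$. Conversely, if $y_1 = y_2$, then the
closures of $x_1$ and $x_2$ already meet in the fiber over this point, by (3)
and Lemma \ref{closed_lem}(ii).
\end{proof}

\section{Finite generation} \label{finite_section}

\begin{defn}
A ring map $A \to B$ is \emph{pure} if $M \to M \otimes_A B$ is injective for
every $A$-module $M$.
\end{defn}

Purity is preserved by any base change $A \to A'$. Taking $M = A/I$ gives
$IB \cap A = I$, so a pure subring of a noetherian ring is noetherian.

\begin{lem} \label{pure_lem}
If $\phi\colon \cX \to \Spec A$ is good and $\Spec B \to \cX$ is smooth and
surjective, then $A \to B$ is pure. In particular, $A$ is noetherian if $\cX$
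is.
\end{lem}

\begin{proof}
By Lemma \ref{unit_lem}, the map $M \to M \otimes_A B$ is the restriction of
sections of $\phi^*M$ to the cover $\Spec B$.
\end{proof}

The next lemma is the heart of the proof of (5).

\begin{lem} \label{krull_lem}
Let $A_0$ be a noetherian subring of a ring $A$, let $f \in A_0$, and let $C$
be the $f$-adic completion of $A_0$. Suppose that
\begin{enumerate}[\upshape (a)]
\item $A = A_0 + fA$,
\item every element of $A/A_0$ is killed by a power of $f$,
\item $D = A \otimes_{A_0} C$ is noetherian.
\end{enumerate}
Then $A$ is a finitely generated $A_0$-algebra.
\end{lem}

\begin{proof}
Since $C$ is flat over $A_0$, it is a subring of $D$, and (a) and (b) hold for
$C \subseteq D$. Put $N = \bigcap_n f^nD$. Given $d \in D$, use (a) repeatedly
to find $c_0, c_1, \ldots \in C$ with $d - \sum_{i<n} c_if^i \in f^nD$ for all
$n$. The series $\sum c_if^i$ converges to some $c \in C$, and $d - c \in N$.
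Hence $D = C + N$.

By (c) and Krull's intersection theorem (\cite[Theorem 10.17]{am}), there is
an $a \in D$ with $(1-af)N = 0$. If $e \in N$, then $f^ne \in C$ for some $n$
by (b), and so
$$e = a^n(f^ne) \in C[a].$$
Therefore $D = C[a]$.

Write $a = \sum_{j=1}^r a_j \otimes c'_j$ and set
$A_1 = A_0[a_1,\ldots,a_r] \subseteq A$. Then $M = A/A_1$ satisfies
$M \otimes_{A_0} C = 0$. But $M$ is a filtered union of $A_0$-submodules
killed by powers of $f$, and $C/f^nC = A_0/f^nA_0$, so
$M \otimes_{A_0} C = M$. Thus $A = A_1$.
\end{proof}

\begin{thm}[Hashimoto, \cite{pure}] \label{pure_thm}
Let $R$ be a noetherian ring and $A \to B$ a pure map of $R$-algebras. If $B$
is finitely generated over $R$, then so is $A$.
\end{thm}

\begin{proof}
Suppose not. As $A$ is noetherian, there is an ideal $I$ maximal among those
for which $A/I$ is not finitely generated. Replacing $A \to B$ by
$A/I \to B/IB$, we may assume that $A/J$ is finitely generated for every ideal
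$J \neq 0$.

We claim that $A_f$ is finitely generated for some $f \neq 0$. If $fg = 0$
with $f, g \neq 0$, then $A_f = (A/gA)_f$ will do. Otherwise $A$ is a domain,
with fraction field $K$ say. Let $L$ be the quotient of $B \otimes_A K \neq 0$
by a maximal ideal, and let $B'$ be the image of $B$ in $L$. By the
Nullstellensatz, $L$ is finite over $K$. So $B'$ is generated over its subring
$A$ by finitely many elements algebraic over $K$, and $B'_f$ is a finite
$A_f$-module for some $f \neq 0$. A subalgebra over which a finitely generated
$R$-algebra is finite is itself finitely generated (the Artin--Tate lemma,
\cite[Proposition 7.8]{am}). This proves the claim.

Let $A_0 \subseteq A$ be a finitely generated $R$-subalgebra containing $f$,
lifts of generators of $A/fA$, and numerators of generators of $A_f$. Then (a)
and (b) of Lemma \ref{krull_lem} hold. So does (c), because
$A \otimes_{A_0} C$ is a pure subring of $B \otimes_{A_0} C$, which is
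finitely generated over the noetherian ring $C$. Hence $A$ is finitely
generated, a contradiction.
\end{proof}

\begin{proof}[Proof of (5)]
Since $\phi$ is surjective, $Y \to S$ is quasi-compact. To see that it is
locally of finite type, we may assume by (3) that $S = \Spec R$ and
$Y = \Spec A$. Choose a smooth surjection $\Spec B \to \cX$, and apply Lemma
\ref{pure_lem} and Theorem \ref{pure_thm}.
\end{proof}

\section{Descent of affine \'etale morphisms} \label{etale_section}

\begin{prop} \label{etale_prop}
Let $\phi\colon \cX \to Y = \Spec A$ be good and let
$\cV = \Spec_{\cX} \cA \to \cX$ be an affine \'etale morphism. Suppose that
$\cA$ is generated as an $\oh_{\cX}$-algebra by global sections. Then
$\cV \cong \cX \times_Y Y'$ over $\cX$ for some affine scheme $Y'$ \'etale
over $Y$.
\end{prop}

\begin{proof}
Since $\cA$ is of finite type and $\cX$ is quasi-compact, finitely many global
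sections generate, and we may write $\cA = \oh_{\cX}[t_1,\ldots,t_n]/\cJ$. The
$\oh_{\cX}$-linear map
$$\cJ \longrightarrow \cA^{\oplus n}, \qquad
P \longmapsto (\partial P/\partial t_1,\ldots,\partial P/\partial t_n)$$
has cokernel $\Omega_{\cV/\cX} = 0$. By exactness it is surjective on global
sections. So there are polynomials
$$P_1,\ldots,P_n \in \Gamma(\cX,\cJ) \subseteq
\Gamma(\cX,\oh_{\cX}[t_1,\ldots,t_n]) = A[t_1,\ldots,t_n]$$
whose Jacobian matrix restricts to the identity on $\cV$. Let $\delta$ be its
determinant. By the Jacobian criterion,
$$Y'' = \Spec A[t_1,\ldots,t_n,\delta^{-1}]/(P_1,\ldots,P_n)$$
is \'etale over $Y$. The natural map $\cV \to \cX \times_Y Y''$ is a closed
immersion between stacks \'etale over $\cX$, so it is also an open immersion.
Its image is thus cut out by an idempotent function on $\cX \times_Y Y''$. By
(3) this is a function on $Y''$, where it cuts out the required $Y'$.
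\end{proof}

\begin{remark}
Take $\cX = [\Spec B/G]$ with $G$ linearly reductive over a field. The
proposition says that an equivariant \'etale $B$-algebra generated over $B$ by
invariants is induced from an \'etale $B^G$-algebra.
\end{remark}

\section{Universality for maps to algebraic spaces} \label{unique_section}

\begin{prop} \label{generation_prop}
Let $\cX \to \Spec A$ be good and let $\psi\colon \cX \to Z$ be a morphism to
a quasi-compact algebraic space. Then $\psi^*\cF$ is generated by global
sections for every quasi-coherent sheaf $\cF$ on $Z$.
\end{prop}

\begin{proof}
By (F3) we may assume that $\cF$ is of finite type. Let $\cQ$ be the quotient
of $\psi^*\cF$ by the subsheaf generated by its global sections. It is of
finite type, so its support is closed. Suppose the support is non-empty.
Choose a minimal non-empty closed subset of it, and let
$i\colon \cX_0 \hookrightarrow \cX$ be the corresponding reduced substack.

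The map $\psi \circ i$ factors through the reduced closure $Z_0 \subseteq Z$
of its image. By (F2), $Z_0$ contains a non-empty affine open $T$. The
preimage of $T$ in $\cX_0$ is open and non-empty, so by minimality it is all
of $\cX_0$. Thus $i^*\psi^*\cF$ is pulled back from an affine scheme and is
generated by global sections. By exactness, these sections lift along the
surjection $\psi^*\cF \to i_*i^*\psi^*\cF$. Hence $i^*\cQ = 0$. This
contradicts Nakayama's lemma, as $\cX_0$ lies in the support of $\cQ$.
\end{proof}

\begin{proof}[Proof of (4)]
If $Y$ is affine, then a map from $\cX$ to an affine scheme factors uniquely
through $Y$, because $\cX$ and $Y$ have the same ring of functions. Since
$\phi$ is surjective, the same holds for maps to quasi-affine schemes.

\smallskip
\noindent\emph{Injectivity.} Let $\chi_1, \chi_2\colon Y \to Z$ satisfy
$\chi_1\phi = \chi_2\phi$. By (3) we may work \'etale-locally on $Y$. So assume
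that $Y$ is affine and that $\chi_i$ lifts to $g_i\colon Y \to U_i$, with
$U_i$ affine and \'etale over $Z$. The scheme $U_1 \times_Z U_2$ is
quasi-affine by (F1). Hence
$(g_1\phi, g_2\phi)\colon \cX \to U_1 \times_Z U_2$ factors through a map
$Y \to U_1 \times_Z U_2$, whose components must be $g_1$ and $g_2$. Therefore
$\chi_1 = \chi_2$.

\smallskip
\noindent\emph{Surjectivity.} Let $\psi\colon \cX \to Z$. It suffices to
factor $\psi$ over each member of an \'etale cover of $Y$, since by (3) and
injectivity the factorizations agree on overlaps and therefore glue. We may
thus assume that $Y$ is affine. Then $\cX$ is quasi-compact, so we may assume
that $Z$ is too.

Choose an \'etale surjection $p\colon U \to Z$ with $U$ affine. By (F1), $U$
is open in $\Spec_Z \cB$, where $\cB = p_*\oh_U$. Let $\cI \subseteq \cB$ be a
quasi-coherent ideal defining its complement. Then $\cV = \cX \times_Z U$ is
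the open substack of $\Spec_{\cX} \psi^*\cB$ whose complement is defined by
the image of $\psi^*\cI$. By Proposition \ref{generation_prop}, both
$\psi^*\cI$ and $\psi^*\cB$ are generated by global sections. The first fact
shows that $\cV$ is the union of the open substacks
$$\cV_s = \Spec_{\cX}\, (\psi^*\cB)[1/s], \qquad
s \in \operatorname{im}\big(\Gamma(\cX,\psi^*\cI) \to
\Gamma(\cX,\psi^*\cB)\big).$$
The second shows that each algebra $(\psi^*\cB)[1/s]$ is generated by global
sections. As $\cV_s$ is affine and \'etale over $\cX$, Proposition
\ref{etale_prop} gives $\cV_s \cong \cX \times_Y Y_s$ with $Y_s$ affine and
\'etale over $Y$.

The $Y_s$ cover $Y$, because $\cV \to \cX \to Y$ is surjective. Since
$\cV_s \to Y_s$ is good and $U$ is affine, the projection $\cV_s \to U$
factors through $Y_s$. Composing $Y_s \to U$ with $p$ gives the desired
factorization of $\psi$ over $Y_s$.

\smallskip
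Finally, the factorization of an $S$-morphism is an $S$-morphism, by
injectivity applied with target $S$.
\end{proof}

\section{Descent of vector bundles} \label{bundle_section}

We use two standard facts about a locally noetherian Artin stack $\cX$. A
minimal non-empty closed subset of $|\cX|$ is a single point. The reduced
closed substack supported at a closed point, its \emph{residual gerbe}, is a
gerbe over the spectrum of a field. See \cite[Chapter 5 and Th\'eor\`eme
11.3]{lmb}. Since $Y$ need not be quasi-compact, we also need the following
lemma, which is well known for schemes.

\begin{lem} \label{closed_point_lem}
A non-empty locally noetherian algebraic space $T$ has a closed point.
\end{lem}

\begin{proof}
By (F2), choose a closed point $t$ of an affine open of $T$, and replace $T$
by the reduced closure of $t$. Now $t$ is open and dense. If $U$ is affine and
\'etale over $T$, then the preimage of $t$ in $U$ is open, dense and discrete,
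so the generic points of $U$ are open. A noetherian domain whose generic point
is open has dimension at most one (\cite[$0_{\mathrm{IV}}$.16.3.3]{ega}).
Hence the remaining points of $U$ form a finite set of closed points. So every
point of $T$ other than $t$ is closed, and if there is none, then $t$ is
closed.
\end{proof}

\begin{proof}[Proof of (6)]
The condition is necessary because points of $Y$ have no automorphisms.
Suppose it holds. Let $Y^{\circ} \subseteq Y$ be the largest open subspace
over which $\phi_*\cF$ is a vector bundle and $\phi^*\phi_*\cF \to \cF$ is an
isomorphism. These properties are \'etale-local on $Y$ and hold if $\cF$ is
free. By Lemma \ref{pure_lem}, $Y$ is locally noetherian. By Lemma
\ref{closed_point_lem}, applied to the complement of $Y^{\circ}$, it suffices
to show that $Y^{\circ}$ contains every closed point $y$ of $Y$.

The set $\phi^{-1}(y)$ is non-empty, closed and quasi-compact, so it contains
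a closed point of $\cX$. Let $q\colon \cG \to \Spec \kappa$ be its residual
gerbe and let $x\colon \Spec k \to \cG$ be a geometric point. Then
$\cG \times_{\kappa} k \cong BG_x$, and the pullback of $\cF$ to $BG_x$ is
free by hypothesis. By flat base change, $q^*q_*(\cF|_{\cG}) \to \cF|_{\cG}$
is an isomorphism. So $\cF|_{\cG}$ is free, say of rank $n$.

Let $(Y',y') \to (Y,y)$ be an affine \'etale neighborhood, and let
$\phi'\colon \cX' \to Y'$, $\cG'$ and $\cF'$ denote the base changes. By
exactness, a basis of $\cF'|_{\cG'}$ lifts to a map
$\beta\colon \oh_{\cX'}^{\oplus n} \to \cF'$. The locus $W$ where $\beta$ is
not an isomorphism is closed and disjoint from $\cG'$. Since
$y' \in \phi'(|\cG'|)$, Lemma \ref{closed_lem} shows that $\phi'(W)$ is closed
and does not contain $y'$. As $\cF'$ is free over the preimage of
$Y' \smallsetminus \phi'(W)$, we conclude that $y \in Y^{\circ}$.
\end{proof}

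This completes the proof of the Main Theorem.

\begin{remark}
A few assertions of \cite[Theorem 4.16]{good} are not among the Main
Properties, and they follow quickly from the above. Quasi-compactness,
connectedness and irreducibility pass from $\cX$ to $Y$ by surjectivity. The
geometric fibers of $\phi$ are connected because their rings of functions are
fields. For the rest, we may take $Y = \Spec A$.
\begin{enumerate}[\upshape (i)]
\item Scheme-theoretic images of closed substacks commute with pairwise
intersections by Lemma \ref{closed_lem}(ii).
\item The morphism $\phi_{\mathrm{red}}$ is good by Lemma
\ref{closed_lem}(i), since the global sections of the nilradical of
$\oh_{\cX}$ form the nilradical of $A$. In particular, $Y$ is reduced if
$\cX$ is.
\item If $\cX$ is (faithfully) flat over a ring $R$, then so is $A$, since
$M \otimes_R A = \Gamma(\cX, M \otimes_R \oh_{\cX})$ by Lemma \ref{unit_lem}.
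\item If $\cX$ is noetherian and $\cF$ is coherent, apply Lemma
\ref{pure_lem} to the square-zero extension
$\Spec_{\cX}(\oh_{\cX} \oplus \cF)$. It shows that $A \oplus \Gamma(\cX,\cF)$
is noetherian, so $\Gamma(\cX,\cF)$ is a finite $A$-module.
\item If $\cX$ is noetherian, normal and connected, then it is integral, so
$A$ is a domain. Take $B$ as in Lemma \ref{pure_lem}. If a fraction $a/b$ is
integral over $A$, then $a \in bB$ because $B$ is normal, and $a \in bA$ by
purity. So $A$ is normal.
\end{enumerate}
\end{remark}

\begin{thebibliography}{AHR19}

\bibitem[AHR19]{ahr}
Jarod Alper, Jack Hall, and David Rydh, \emph{The \'etale local structure of
algebraic stacks}, arXiv:1912.06162.

\bibitem[Alp13]{good}
Jarod Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier
(Grenoble) \textbf{63} (2013), 2349--2402; arXiv:0804.2242.

\bibitem[Alp14]{adequate}
Jarod Alper, \emph{Adequate moduli spaces and geometrically reductive group
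schemes}, Algebr. Geom. \textbf{1} (2014), 489--531; arXiv:1005.2398.

\bibitem[AM69]{am}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra},
Addison-Wesley, 1969.

\bibitem[ASZ99]{asz}
M.~Artin, L.~W. Small, and J.~J. Zhang, \emph{Generic flatness for strongly
Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.

\bibitem[DGO20]{dgo}
Amartya Kumar Dutta, Neena Gupta, and Nobuharu Onoda, \emph{On finite
generation of Noetherian algebras over two-dimensional regular local rings},
arXiv:2004.08869.

\bibitem[EGA]{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Inst.
Hautes \'Etudes Sci. Publ. Math. (1964--1967), no.~20, 24, 28, 32.

\bibitem[Fog87]{fogarty}
John Fogarty, \emph{Finite generation of certain subrings}, Proc. Amer. Math.
Soc. \textbf{99} (1987), 201--204.

\bibitem[GIT]{git}
David Mumford, \emph{Geometric invariant theory}, Springer-Verlag, 1965.

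\bibitem[Gro13]{gross}
Philipp Gross, \emph{Tensor generators on schemes and stacks},
arXiv:1306.5418.

\bibitem[Has03]{hashimoto}
Mitsuyasu Hashimoto, \emph{``Geometric quotients are algebraic schemes'' based
on Fogarty's idea}, J. Math. Kyoto Univ. \textbf{43} (2003), 807--814.

\bibitem[Has05]{pure}
Mitsuyasu Hashimoto, \emph{A pure subalgebra of a finitely generated algebra
is finitely generated}, Proc. Amer. Math. Soc. \textbf{133} (2005),
2233--2235.

\bibitem[LMB00]{lmb}
G\'erard Laumon and Laurent Moret-Bailly, \emph{Champs alg\'ebriques},
Springer-Verlag, 2000.

\bibitem[Lun73]{luna}
Domingo Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire
\textbf{33} (1973), 81--105.

\bibitem[RG71]{rg}
Michel Raynaud and Laurent Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Ryd20]{rydh}
David Rydh, \emph{A generalization of Luna's fundamental lemma for stacks with
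good moduli spaces}, arXiv:2008.11118.

\bibitem[Stacks]{stacks}
The Stacks Project Authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
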